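\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amscd,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fib}[2]{\langle #1,#2\rangle}
\newcommand{\Thp}{\mathrm{Th}(\mathbf{p})}
\newcommand{\Tsf}{\mathrm{Th}_{\mathrm{SF}}(\mathbf{p})}
\newcommand{\Tinf}{\mathrm{Th}^{\infty}_{\mathrm{SF}}(\mathbf{p})}
\DeclareMathOperator{\spcl}{spcl}
\DeclareMathOperator{\MT}{MT}
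\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\title{Categoricity of Mixed Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the uniformisation of a connected mixed Shimura variety is categorical if and only if that of its pure quotient is. The only condition involved is an open image property for the algebraic points of the pure quotient, and if it fails there are exactly $2^{\aleph_0}$ models in every infinite cardinality. With no hypothesis, a model with standard fibres is determined by its algebraic part and its transcendence degree. We deduce that universal abelian varieties and Poincar\'e torsors in genus at most $3$ are categorical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p:X\to M(\CC)$ be the uniformisation of a connected mixed Shimura variety of neat level, and let $S$ be its pure quotient. For instance, $M$ could be the universal abelian variety over a Siegel moduli space $S$. Let $F_0$ be the field obtained by adjoining the coordinates of all special points to the field of definition of $M$. Consider a second map $q:D\to M(\CC)$ which has the same first-order properties as $p$, in a language naming the special domains, and whose fibres are orbits of the deck group. The categoricity problem asks for a commutative square
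\begin{equation*}
\begin{CD}
X @>f>> D\\
@VVpV @VVqV\\
M(\CC) @>\sigma>> M(\CC)
\end{CD}
\end{equation*}
in which $f$ is a bijection preserving special domains and $\sigma\in\Aut(\CC/F_0)$. It asks the same for two covers over any algebraically closed field of infinite transcendence degree.

For pure Shimura varieties, Eterovi\'c \cite{eterovic} showed that categoricity is equivalent to two finite index conditions on Galois representations, FIC1 and FIC2, and applied this to $\mathcal{A}_2$ and $\mathcal{A}_3$. Condition FIC2 is now known for all pure Shimura varieties (see \cite[Remark 4.4.16]{bv}). The mixed case is left in \cite{eterovic} as an expected generalisation. Our aim is to settle it, and to show that the unipotent radical imposes no new condition.

We prove two main results. The first (Theorem \ref{thm:main1}) is unconditional: two covers of $M$ with the same transcendence degree are isomorphic as soon as their restrictions to $M(\Qb)$ are. The second (Theorem \ref{thm:main2}) says that $M$ is categorical if and only if $S$ is, and that this happens if and only if FIC1 holds at the algebraic points of the powers of $S$. Otherwise $M$ has exactly $2^{\aleph_0}$ covers in each infinite cardinality. There is no restriction on the type of $S$. It follows that every mixed Shimura variety over $\mathcal{A}_g$ with $g\leq 3$ is categorical (Corollary \ref{cor:examples}). We do not prove that every $M$ is categorical. By Corollary \ref{cor:hodge}, that statement contains the Mumford--Tate conjecture.

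The mixed case has two features which are absent from the pure one. Kummer theory has to be controlled over infinitely generated fields, and special subvarieties need not be translates of subgroups in the fibres of $M\to S$, as the Ribet sections of the Poincar\'e torsor show \cite{be}. We deal with both by working throughout with Mumford--Tate groups. We describe types by the images under $q$ of the fibres of special domains, and we make no use of the quantifier elimination or stability results of \cite{eterovic}.

Section \ref{sec:msv} collects what we need about mixed Shimura varieties. In \S\ref{sec:structures} we describe types, and in \S\ref{sec:sf} we construct models with standard fibres. These give the necessary condition in \S\ref{sec:necessary}. The two main results are proved in \S\ref{sec:classification} and \S\ref{sec:categoricity}, and \S\ref{sec:remarks} contains the applications.

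Categoricity of covers goes back to Zilber \cite{zilber} and Bays--Zilber \cite{bz} for the multiplicative group. It was studied by Bays--Hart--Pillay \cite{bhp} for commutative groups of finite Morley rank, by Daw--Harris \cite{dh} for Shimura curves, and by Baldwin--Nagloo \cite{bn} for non-arithmetic Fuchsian groups. The statement of Theorem \ref{thm:main1} is modelled on \cite{bhp} and \cite{eterovic}. Its proof uses specialisations, as in \cite{bz}, and a Galois-theoretic form of the commutator argument of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{bhhkk}. Counting Galois orbits to obtain a necessary condition follows \cite{dh}. The Kummer theory we use is due to Ribet \cite{ribet} and Bertrand \cite{bertrand}. Over finitely generated fields, the unipotent part of the Galois image of a $1$-motive was determined by Jossen \cite{jossen}.

\section{Mixed Shimura Varieties}
\label{sec:msv}

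Our references are \cite{pinkthesis} and \cite{pink}; there is a summary in \cite[\S2]{gao}. Let $(P,X)$ be a connected mixed Shimura datum such that $P$ is the generic Mumford--Tate group of $X$. Write $W$ for the unipotent radical of $P$, $U\subseteq W$ for its part of weight $-2$, and $G=P/W$. The points of $X$ are homomorphisms $\mathbb{S}_\CC\to P_\CC$, and they form one orbit of $P(\R)^+U(\CC)$. The image of $x\in X$ in the pure datum is written $\bar x$. Let $\mathcal{G}$ be the stabiliser of $X$ in $P^{\ad}(\Q)$.

Fix a neat congruence subgroup $\Gamma\subseteq P(\Q)$ stabilising $X$. It lies in $P^{\der}(\Q)$ and acts freely on $X$. Put $M=\Gamma\backslash X$, with quotient map $p$, and let $S$ be the pure Shimura variety given by the image of $\Gamma$ in $G$. The canonical model of $M$ is defined over a finite abelian extension $E^M$ of the reflex field $E$ \cite[Chapter 11]{pinkthesis}. Put $F_0=E^M(\Sigma)$, where $\Sigma$ is the set of coordinates of special points. Let $\Gamma(\nu)\lhd\Gamma$ be the principal congruence subgroups for some faithful integral representation, and let $p_\nu:X\to M_\nu=\Gamma(\nu)\backslash X$. Maps are applied to tuples coordinatewise.

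\subsection{Special Domains}

\begin{defi}
A \emph{special domain} in $X^n$ is a set $Y=Q(\R)^+U_Q(\CC)\,x$, where $Q\subseteq P^n$ is a connected $\Q$-subgroup through which $x\in X^n$ factors and $U_Q=Q\cap U^n$. We write $Q_Y$ for the generic Mumford--Tate group of $Y$, and $\Gamma_Y$ for the stabiliser of $Y$ in $\Gamma^n$.
\end{defi}

We recall the following standard facts. There are countably many special domains, and they are connected complex submanifolds. Products and $\mathcal{G}^n$-translates of special domains are special, and so are the graphs of elements of $\mathcal{G}$. One can take $Q=Q_Y$ in the definition. For a small congruence subgroup $\Gamma'$ of $Q_Y(\Q)$, the map $\Gamma'\backslash Y\to M^n$ is a finite morphism. Hence $\Gamma^n\cap Q_Y^{\der}(\R)^+$ has finite index in $\Gamma_Y$, and $p(Y)$ is a closed irreducible subvariety, called a \emph{special subvariety}. It is defined over $F_0$, because special points are dense in it. A point of $p(Y)$ is \emph{Hodge-generic} if it lies on no special subvariety of smaller dimension.

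If $Z\subseteq X^n\times X^m$, we write $\pi Z$ for its projection to $X^n$, and $Z_a=Z\cap(\{a\}\times X^m)$. We use the same notation for fibres of subvarieties of $M^n\times M^m$. For special $Z$ put
\begin{equation*}
N_Z=\{g\in P^m:(1,g)\in Q_Z^{\der}\}^{\circ},\qquad \Lambda_Z=\{\gamma\in\Gamma^m:(1,\gamma)\in\Gamma_Z\}.
\end{equation*}
Then $\Gamma^m\cap N_Z(\R)^+$ has finite index in $\Lambda_Z$.

\begin{lem}
\label{lem:special}
Let $Z\subseteq X^n\times X^m$ be special.
\begin{enumerate}[(a)]
\item Coordinate projections and non-empty intersections of special domains are special.
\item For $a\in\pi Z$, the fibre $Z_a$ is an orbit of $N_Z(\R)^+U_{N_Z}(\CC)$, of dimension $\dim Z-\dim\pi Z$.
\item For $z\in M^n(\CC)$, the irreducible components of $p(Z)_z$ are the sets $p(Z_a)$ with $a\in\pi Z$ and $p(a)=z$.
\item The union of the sets $p(Z\cap\gamma Z)$, for $\gamma\in\Gamma^{n+m}\setminus\Gamma_Z$, is a finite union of proper special subvarieties of $p(Z)$. Its complement $p(Z)^{\circ}$ meets every component of $p(Z)_z$ if $z$ is Hodge-generic in $p(\pi Z)$.
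\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in X^r$. Conjugating by $U_{\MT(x)}(\CC)$, which preserves every special domain through $x$, we may assume that $x$ is defined over $\R$. The centraliser of its weight is then a Levi subgroup of $P^r_\R$. Let $\mathfrak{p}$ be the $(-1)$-eigenspace of $x(i)$ in the Lie algebra of this subgroup, and let $\mathfrak{w},\mathfrak{u}$ be the real Lie algebras of $W^r,U^r$. The fibres of $X^r$ over the pure domain are torsors under $W^r(\R)U^r(\CC)$. So, by the Cartan decomposition, the map
\begin{equation*}
\mathfrak{w}\oplus\mathfrak{u}\oplus\mathfrak{p}\to X^r,\qquad (w,u,\xi)\mapsto\exp(w+iu)\exp(\xi)\,x
\end{equation*}
is a bijection. For the same reason, the special domain through $x$ given by $Q$ corresponds to the triples with $w,u,\xi\in\Lie Q_\R$. Coordinate projections are linear in these coordinates. This gives (a). It also gives (b), since the non-zero weight spaces of $x$ in $\Lie Q_Z$ lie in $\Lie Q_Z^{\der}$.

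For suitable congruence subgroups, $\Gamma'\backslash Z\to\Gamma''\backslash\pi Z$ is a smooth morphism of varieties. By (b), the connected components of its fibres are the images of the $Z_a$. Their images under the finite map to $M^{n+m}$ are closed, irreducible and of equal dimension, and finitely many of them make up $p(Z)_z$. This is (c).

The union in (d) is the locus where $\Gamma'\backslash Z\to p(Z)$ has more than $[\Gamma_Z:\Gamma']$ preimages. It is constructible and is a countable union of proper special subvarieties, so it is a finite union of them. Let $Z_1\subsetneq Z$ be special. If $z$ is Hodge-generic and $p(Z_1)_z\neq\emptyset$, then $\pi Z_1=\pi Z$, so $\dim p(Z_1)_z<\dim Z-\dim\pi Z$. This proves (d).
\end{proof}

By (a), each $x\in X^n$ lies in a smallest special domain $Y=\spcl(x)$. We have $Q_Y=\MT(x)$ and $Y\cap\Gamma^nx=\Gamma_Yx$. For $a\in X^n$ and $x\in X^m$ we put $N(x/a)=N_{\spcl(a,x)}$. If $(a,x)\in Z$, then $N(x/a)\subseteq N_Z$.

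\subsection{Large Subgroups}

Call a connected $\Q$-group $N$ \emph{admissible} if its quotient by the unipotent radical is semisimple and has no $\Q$-simple factor which is compact over $\R$. The groups $Q_Y^{\der}$ and their connected normal subgroups are admissible. Let $\widetilde N\to N$ be the simply connected cover. Then $\widetilde N(\R)$ is connected, and arithmetic subgroups of $N$ are Zariski dense. A congruence subgroup of $\widetilde N(\Q)$ has arithmetic image in $N$, and has open closure in $\widetilde N(\Af)$ by strong approximation. For all this see \cite[Chapters 4 and 7]{pr}.

\begin{defi}
Let $N$ be an admissible subgroup of a $\Q$-group $R$. A subgroup of $R(\Af)$ is \emph{large in $N$} if it contains the image of an open subgroup of $\widetilde N(\Af)$. It is then large in every admissible subgroup of $N$.
\end{defi}

For a profinite group $K$ and $e\geq1$, let $K^{(e)}$ and $K^{[e]}$ be the closed subgroups generated by the powers $k^e$ and by the commutators $[k_1^e,k_2^e]$ respectively.

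\begin{lem}
\label{lem:powers}
Let $N$ be admissible and let $K\subseteq\widetilde N(\Af)$ be a compact open subgroup. Then $K^{(e)}$ is open. If $N$ is semisimple, then $K^{[e]}$ is open.
\end{lem}

\begin{proof}
For almost all $\ell$, the group $K$ contains $\widetilde N(\Z_\ell)$, which is generated by its pro-$\ell$ subgroups, and hence by $e$-th powers. At each remaining prime the $e$-th power map is open near the identity. So $K^{(e)}$ is open. The normal subgroup $K^{[e]}$ contains the closed commutator subgroup of $K^{(e)}$. For semisimple $N$ this is open, because $\Lie N$ is perfect and $\widetilde N(\Z_\ell)$ is perfect for almost all $\ell$.
\end{proof}

\begin{lem}
\label{lem:cong}
Let $Z\subseteq X^n\times X^m\times X^r$ be special, with projection $Y\subseteq X^n\times X^m$. Then
\begin{equation*}
\Lambda_{Z,\nu}=\{\gamma\in\Gamma^m:(1,\gamma,\beta)\in\Gamma_Z\cap\Gamma(\nu)^{n+m+r}\text{ for some }\beta\}
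\end{equation*}
contains the image of a congruence subgroup of $\widetilde N_Y(\Q)$. In particular it has finite index in $\Lambda_Y$.
\end{lem}

\begin{proof}
Let $N'$ be the identity component of the kernel of $Q_Z^{\der}\to P^n$. As $Q_Z\to Q_Y$ is surjective, so is $\widetilde N'\to\widetilde N_Y$. On Levi subgroups this map is the projection onto a direct factor. On unipotent radicals it is a linear surjection in exponential coordinates. It therefore has a section which is a morphism of $\Q$-varieties and preserves the identity. Such a section carries a small enough congruence subgroup of $\widetilde N_Y(\Q)$ into any given congruence subgroup of $\widetilde N'(\Q)$. Choose the latter so that it maps into $\Gamma_Z\cap\Gamma(\nu)^{n+m+r}$.
\end{proof}

The case $n=0$ shows that, if $Z$ projects onto $Y$, the image $\Delta_Z$ of $\Gamma_Z$ in $\Gamma_Y$ has finite index.

\subsection{Galois Representations}
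\label{subsec:galois}

Let $F_\infty\subseteq\Qb$ be generated over $E^{\mathrm{ab}}$ by the special points of all the $M_\nu$. The covers $M_\nu\to M$, their deck transformations, and all varieties $p_\nu(Z)$ with $Z$ special are defined over $F_\infty$.

\begin{lem}
\label{lem:field}
There is $e\geq1$ such that $\Gal(\Qb/E)^{[e]}$ fixes $F_\infty$.
\end{lem}

\begin{proof}
By the reciprocity law, a special point with Mumford--Tate torus $T$ is defined over an abelian extension of the compositum of $E$ and the splitting field of $T$. The Galois group of the splitting field is a finite subgroup of $\mathrm{GL}_r(\Z)$, where $r$ is the rank of $P$. Take for $e$ a common multiple of the orders of these subgroups.
\end{proof}

Let $x\in X^n$, $Y=\spcl(x)$ and $z=p(x)$. A hat over a subgroup of $P^n(\Q)$ denotes its closure in $P^n(\Af)$. The rule $\sigma p_\nu(x)=r_x(\sigma)^{-1}p_\nu(x)$, for all $\nu$, defines a homomorphism
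\begin{equation*}
r_x:\Aut(\CC/F_\infty(z))\to\widehat{\Gamma}^n.
\end{equation*}
Its image lies in $\widehat{\Gamma}_Y$ because each $p_\nu(Y)$ is defined over $F_\infty$. For $\gamma\in\Gamma^n$ we have $r_{\gamma x}=\gamma r_x\gamma^{-1}$.

Condition FIC1 concerns a coarser tower. For a finite tuple $\bar g=(1,g_1,\dots,g_r)$ from $\mathcal{G}^n$, let $Y^{\bar g}=\{(y,g_1y,\dots,g_ry):y\in Y\}$. The fibre of $p(Y^{\bar g})$ over $z$ consists of the points $p(\bar g\gamma x)$ with $\gamma\in\Gamma_Y$, and is in bijection with $\Delta_{Y^{\bar g}}\backslash\Gamma_Y$. The inverse limit $\mathcal{H}(x)$ of these fibres is thus a torsor under the completion $\overline{\Gamma^Y}$ of $\Gamma_Y$ with respect to the subgroups $\Delta_{Y^{\bar g}}$. The group $\Gamma_Y$ acts by permuting the coordinates, which are indexed by $\mathcal{G}^n$, so it commutes with field automorphisms. We obtain
\begin{equation*}
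\rho_x:\Aut(\CC/F_0(z))\to\overline{\Gamma^Y}.
\end{equation*}
Since $\Delta_{Y^{\bar g}}\supseteq\Gamma_Y\cap\bigcap_ig_i^{-1}\Gamma^ng_i$, there is a continuous surjection $\widehat\Gamma_Y\to\overline{\Gamma^Y}$. It carries $r_x$ to the restriction of $\rho_x$.

\begin{defi}
\emph{FIC1 holds at $x$} if the image of $\rho_x$ has finite index. We call $x$ \emph{algebraic} if $p(x)\in M^n(\Qb)$.
\end{defi}

In the pure case $p(Y^{\bar g})$ is the variety $Z^{V,i}_{\bar g}$ of \cite{eterovic}, and this is the finite index condition for the tower considered there.

\section{Mixed Shimura Structures}
\label{sec:structures}

As in \cite{eterovic}, let $\mathbf{p}$ be the two-sorted structure consisting of the set $X$ with the action of $\mathcal{G}$ and a relation for each special domain, the field $\CC$ with constants for $F_0$, and the map $p:X\to M(\CC)$. A model $\mathbf{q}$ of its complete first-order theory $\Thp$ is written $q:D\to M(F)$. Inclusions, intersections and projections of special domains behave in $D$ as they do in $X$. So every tuple $a$ from $D$ lies in a smallest special domain $\spcl(a)$, and $\pi\spcl(a,b)=\spcl(a)$. All tuples are finite, and may be empty.

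\subsection{Fibres of Special Domains}

\begin{defi}
For $a\in D^n$ and a special domain $Z\subseteq X^n\times X^m$ with $m\geq0$, put
\begin{equation*}
\fib{Z}{a}=\{q(a,b):b\in D^m,\ (a,b)\in Z\}\subseteq M^{n+m}(F).
\end{equation*}
These sets are the \emph{invariants} of $a$.
\end{defi}

The irreducible components of the fibres of a morphism form a definable family, so Lemma \ref{lem:special}(c) holds in every model:
\begin{equation}
\label{eq:components}
\text{the components of $p(Z)_z$ are the non-empty sets $\fib{Z}{a}$ with $q(a)=z$.}
\end{equation}
The invariants of $a$ determine $\spcl(a)$, the points $q(ga)$, and the invariants of every tuple formed from entries of $a$. The set $\fib{Z}{a}$ is non-empty exactly when $\spcl(a)\subseteq\pi Z$. In that case we may replace $Z$ by $Z\cap(\spcl(a)\times X^m)$, and so assume $\pi Z=\spcl(a)$. Finitely many non-empty invariants $\fib{Z_j}{a}$ are coordinate projections of a single one, given by the fibre product of the $Z_j$ over $\spcl(a)$. We use these remarks freely.

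\begin{lem}
\label{lem:lift}
Let $a,a'$ be tuples in models $\mathbf{q},\mathbf{q}'$, and let $\sigma:F\to F'$ be an isomorphism over $F_0$ with $\sigma\fib{Z}{a}=\fib{Z}{a'}$. If $\fib{Z}{(a,c)}\neq\emptyset$, then there is $c'$ with $\sigma\fib{Z}{(a,c)}=\fib{Z}{(a',c')}$.
\end{lem}

\begin{proof}
Choose $v\in\fib{Z}{(a,c)}$ lying on no other component of $p(Z)_{q(a,c)}$. Then $\sigma v\in\fib{Z}{a'}$, so $\sigma v=q'(a',c',b')$ for some $(a',c',b')\in Z$. By \eqref{eq:components}, $\fib{Z}{(a',c')}$ is the unique component of $p(Z)_{\sigma q(a,c)}$ through $\sigma v$.
\end{proof}

A tuple $a$ is \emph{standard} if $q(a)$ is Hodge-generic in $p(\spcl(a))$. Embed in $\CC$, over $F_0$, a countable algebraically closed subfield of $F$ over which $q(a)$ is defined. A \emph{complex lift} of $a$ is a point $a^*\in X^n$ which lies in $\spcl(a)$ and satisfies $p(a^*)=q(a)$. By \eqref{eq:components}, there is a complex lift sharing any finitely many given non-empty invariants with $a$. If $a$ is standard, then $\spcl(a^*)=\spcl(a)$ and the complex lifts form one $\Gamma_{\spcl(a)}$-orbit. All tuples from $X$ are standard, so it follows that subtuples of standard tuples are standard.

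\subsection{Types}

Call $A\subseteq D$ \emph{full} if it is $\mathcal{G}$-stable and, for every tuple $a$ from $A$ and every $Z$, each point of $\fib{Z}{a}$ equals $q(a,b)$ for some tuple $b$ from $A$ with $(a,b)\in Z$. The set $D$ is full.

\begin{lem}
\label{lem:approx}
Let $A$ be full, and let $a'$ be a tuple from $A$ with the same invariants as a tuple $a$ from $D$. Given $c\in D$ and finitely many special domains, there is $c'\in A$ such that $\fib{Z}{(a',c')}=\fib{Z}{(a,c)}$ for each of these domains $Z$.
\end{lem}

\begin{proof}
Let $Y=\spcl(a,c)$. The conditions with non-empty right-hand side follow from a single one, with $Z$ projecting onto $Y$. Given that one, the others say that $(a',c')$ avoids certain special domains $Y_1,\dots,Y_r\subsetneq Y$.

The proof of Lemma \ref{lem:lift} gives $c'\in A$ satisfying the first condition. So does $\gamma c'$ for every $\gamma\in\Lambda_{Z,1}\cap N_Y$, and this group is Zariski dense in $N_Y$ by Lemma \ref{lem:cong}. Suppose that each $(a',\gamma c')$ lies in some $Y_j$, and put $Y'=\spcl(a',c')$. Then for one $j$ we have $(1,\gamma)Y'\subseteq Y_j$ for a Zariski dense set of $\gamma$. In particular $\pi Y_j=\spcl(a')=\pi Y$. Take a point $y$ of one of these translates of $Y'$. By density, every $N_Y(\CC)$-conjugate of $y$ factors through $Q_{Y_j}$. Differentiating, we see that $\Lie Q_{Y_j}$ contains all non-zero weight spaces of $y$ in $\Lie N_Y$. By Lemma \ref{lem:special}(b), the fibres of $Y_j$ and of $Y$ over $\pi Y$ then have the same dimension. Hence $Y_j=Y$, a contradiction.
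\end{proof}

\begin{prop}
\label{prop:types}
Let $\mathbf{q}$ be $\aleph_1$-saturated. Tuples with the same invariants have the same type over $F$. If $A$ is full, then $(A,F)$ is an elementary substructure of $\mathbf{q}$.
\end{prop}

\begin{proof}
Each equality $\fib{Z}{(a',y)}=\fib{Z}{(a,c)}$ is a first-order condition on $y$ with finitely many parameters. By Lemma \ref{lem:approx} and saturation, the maps $a\mapsto a'$ which preserve invariants, extended by the identity on $F$, form a back-and-forth system. This proves the first claim.

Suppose that $c$ satisfies a formula $\varphi(y)$ with parameters from $F$ and from a tuple $a$ in $A$. By the first claim and saturation, $\varphi(y)$ follows from finitely many equalities $\fib{Z}{(a,y)}=\fib{Z}{(a,c)}$. These have a solution in $A$ by Lemma \ref{lem:approx}. Now apply the Tarski--Vaught test.
\end{proof}

\section{Models With Standard Fibres}
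\label{sec:sf}

A model satisfies SF if the fibres of $q$ are $\Gamma$-orbits. We write $\Tsf$ for $\Thp$ together with SF, and $\Tinf$ if $F$ is also required to have infinite transcendence degree. We say that $M$ is \emph{categorical} if $\Tinf$ has exactly one model, up to isomorphism, in each infinite cardinality.

Under SF every tuple $a$ is standard, since $q(a)\in p(Y)$ implies that $a$ lies in a $\Gamma^n$-translate of $Y$. The next proposition is a converse.

\begin{prop}
\label{prop:sf}
Let $\mathbf{q}\models\Thp$ be $\aleph_1$-saturated. Every standard tuple lies in an elementary substructure $(A,F)$ which satisfies SF.
\end{prop}

\begin{proof}
By Zorn's lemma there is a maximal $A\subseteq D$ containing the given tuple such that all tuples from $A$ are standard. Put $\delta(a)=\dim\spcl(a)$. For $z\in M^n(F)$, let $\delta(z)$ be the least dimension of a special subvariety through $z$. Thus $\delta(a)\geq\delta(q(a))$, with equality exactly when $a$ is standard. Appending to $a$ a $\mathcal{G}$-translate of one of its entries leaves $\delta(a)$ unchanged and cannot decrease $\delta(q(a))$. So $A$ is $\mathcal{G}$-stable.

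We show that $q(A)=M(F)$. Given $z\in M(F)$, choose a tuple $a$ from $A$ minimising $\delta(q(a),z)-\delta(q(a))$, and put $Y=\spcl(a)$. Take a complex lift $a^*$, for an embedding whose domain also contains the coordinates of $z$. Let $x\in X$ lie over $z$, and put $V=\spcl(a^*,x)$. Let $\gamma_j$ represent the finitely many cosets in $\Gamma_Y/\Delta_V$, and put $V_j=(\gamma_j,1)V$. Some complex lift shares all the invariants $\fib{V_j}{a}$ with $a$. It equals $\gamma_j\gamma a^*$ for some $j$ and some $\gamma\in\Delta_V$. For this $j$,
\begin{equation*}
\fib{V_j}{a}=\fib{V}{\gamma a^*}=\fib{V}{a^*}\ni(q(a),z).
\end{equation*}
So there is $c$ over $z$ with $(a,c)\in V_j$, and $\delta(a,c)=\delta(q(a),z)$. Let $a'$ be a tuple from $A$ extending $a$. Then $(a',c)$ lies in the fibre product $\spcl(a')\times_Y\spcl(a,c)$, so
\begin{equation*}
\delta(a',c)\leq\delta(q(a'))+\delta(q(a),z)-\delta(q(a))\leq\delta(q(a'),z).
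\end{equation*}
Hence all tuples from $A\cup\{c\}$ are standard, and $c\in A$.

If $a_1,a_2\in A$ have the same image, a complex lift of $(a_1,a_2)$ lies on the graph of some $\gamma\in\Gamma$. This graph then contains $\spcl(a_1,a_2)$, so $a_2=\gamma a_1$. Thus SF holds in $A$.

By Proposition \ref{prop:types}, it remains to show that $A$ is full. Let $a$ be from $A$ and $v\in\fib{Z}{a}$. Choose $b$ from $A$ with $q(a,b)=v$, and put $V=\spcl(a,b)$. Take a complex lift $a^*$ sharing $\fib{Z}{a}$ and $\fib{V}{a}$ with $a$, and then $b^*$ with $(a^*,b^*)\in V$ over $v$. As $v\in\fib{Z}{a^*}$, we have $(a^*,\gamma b^*)\in Z$ for some tuple $\gamma$ from $\Gamma$. Since $\spcl(a^*,b^*)=V$, this gives $(1,\gamma)V\subseteq Z$, and so $(a,\gamma b)\in Z$.
\end{proof}

\section{Necessary Conditions for Categoricity}
\label{sec:necessary}

\begin{prop}
\label{prop:many}
If FIC1 fails at some $x\in X^n$, then $\Tinf$ has at least $2^{\aleph_0}$ pairwise non-isomorphic countable models. If $x$ is algebraic, the same holds in every infinite cardinality.
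\end{prop}

\begin{proof}
Let $\kappa$ be infinite, $Y=\spcl(x)$ and $z=p(x)$. The image of $\rho_x$ is closed and of infinite index, so $\Aut(\CC/F_0(z))$ has $2^{\aleph_0}$ orbits on $\mathcal{H}(x)$. Take an $\aleph_1$-saturated elementary extension of $\mathbf{p}$ whose field has cardinality at least $\kappa$. By saturation, each $\xi\in\mathcal{H}(x)$ equals $(q(ga_\xi))_g$ for some $a_\xi\in Y$. This tuple is standard because $q(a_\xi)=z$. By Proposition \ref{prop:sf} and the L\"owenheim--Skolem theorem, its type is realised in a model of $\Tinf$ of cardinality $\kappa$.

Points $\xi$ in different orbits give different types. A countable model realises only countably many of them. If $z$ is algebraic, so does any model of SF, since only countably many tuples lie over the conjugates of $z$.
\end{proof}

\section{Classification of Mixed Shimura Covers}
\label{sec:classification}

Let $\mathbf{q}\models\Tsf$, and let $k\subseteq F$ be an algebraically closed subfield. Put $D_k=q^{-1}(M(k))$. We call the substructure $(D_k,k)$ a \emph{cover}. When $k$ is the algebraic closure of $F_0$, it is the \emph{algebraic part} of $\mathbf{q}$. For a tuple $a$ from $D_k$, the variety $\fib{Z}{a}$ is defined over $k$ by \eqref{eq:components}, and its $k$-points come from tuples in $D_k$. So invariants can be computed in the cover, and Lemma \ref{lem:lift} holds for covers.

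\begin{defi}
A \emph{partial isomorphism} from $(D_k,k)$ to $(D'_{k'},k')$ is a pair $(f,\sigma)$, where $\sigma:k\to k'$ is an isomorphism over $F_0$ and $f$ maps a subset $A\subseteq D_k$ to $D'_{k'}$, such that $\sigma\fib{Z}{a}=\fib{Z}{f(a)}$ for all $Z$ and all tuples $a$ from $A$.
\end{defi}

The map $f$ is injective, since the diagonal is special. The isomorphisms of covers are the partial isomorphisms for which $f$ is a bijection $D_k\to D'_{k'}$. As Hodge-genericity is preserved by $\sigma$, we have
\begin{equation}
\label{eq:generic}
a'\in\spcl(a)\ \text{ and }\ q'(a')=\sigma q(a)\quad\Longrightarrow\quad\spcl(a')=\spcl(a).
\end{equation}
In particular, it is enough to check the definition on non-empty invariants.

\subsection{Extending Partial Isomorphisms}

Let $L\subseteq\CC$ be a countable field and let $a,x$ be tuples from $X$. We say that $x$ is \emph{open over $(a,L)$} if $r_x(\Aut(\CC/LF_\infty(p(x))))$ is large in $N(x/a)$. This persists when $a$ is extended, and when $a$ and $x$ are translated by tuples from $\Gamma$.

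\begin{defi}
Let $(D_k,k)$ be a countable cover, with $k$ embedded in $\CC$ over $F_0$. A \emph{base} is a pair $(A,L)$, where $A\subseteq D_k$, $F_0\subseteq L\subseteq k$ and $k$ is algebraic over $L$, such that:
\begin{enumerate}[(B1)]
\item for every tuple $a$ from $A$, all invariants of $a$ are defined over $L$;
\item for every complex lift $a^*$ of such a tuple, all varieties $p_\nu(Z_{a^*})$ with $Z$ special are defined over $LF_\infty$;
\item for every tuple $d$ from $D_k$ there is a tuple $a$ from $A$ such that $x$ is open over $(a^*,L)$, where $(a^*,x)$ is a complex lift of $(a,d)$.
\end{enumerate}
\end{defi}

Fix a base and a tuple $d\in D_k^m$. Choose $a_0$ from $A$ minimising $\dim\spcl(a_0,d)-\dim\spcl(a_0)$. Comparing dimensions, we see that every tuple $a$ from $A$ extending $a_0$ satisfies
\begin{equation}
\label{eq:product}
\spcl(a,d)=\spcl(a)\times_{\spcl(a_0)}\spcl(a_0,d).
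\end{equation}
After extending $a_0$, we may assume that it also serves in (B3). By \eqref{eq:product}, the group $\Lambda=\Lambda_{\spcl(a,d)}$ does not depend on $a$. Neither does $N=N_{\spcl(a,d)}$, which is the identity component of the Zariski closure of $\Lambda$.

Let $I$ be the set of pairs $i=(a,Z)$, where $a$ is a tuple from $A$ extending $a_0$ and $Z$ is a special domain projecting onto $\spcl(a,d)$. Let $\mathcal{C}_i$ be the finite set of irreducible components of the fibre of $\fib{Z}{a}$ over $q(a,d)$. By (B1), the group $\Aut(k/L(q(d)))$ acts on it.

\begin{lem}
\label{lem:orbits}
The number of orbits of $\Aut(k/L(q(d)))$ on $\mathcal{C}_i$ is bounded independently of $i$.
\end{lem}

\begin{proof}
Put $\mathfrak{G}=\Aut(\CC/LF_\infty(q(d)))$. We first make choices which do not depend on $i$. Let $\widetilde\Lambda\subseteq\widetilde N(\Q)$ be a congruence subgroup mapping into $\Lambda$, and let $K_0$ be its closure in $\widetilde N(\Af)$. Let $j$ be the factorial of the index of its image in $\Lambda$, and let $e$ be the degree of $\widetilde N\to N$. The complex lifts $(a_0^*,x)$ of $(a_0,d)$ form one orbit under $\Gamma_{\spcl(a_0,d)}$. This group normalises $N$ and has compact ad\`elic closure. So by (B3) there is a single open subgroup $K\subseteq K_0$ whose image lies in $r_x(\mathfrak{G})$ for all these lifts. By Lemma \ref{lem:powers}, the image $\Lambda_0$ of $\widetilde\Lambda\cap K^{(je)}$ has finite index in $\Lambda$.

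Now let $i=(a,Z_1)$ and $Y=\spcl(a,d)$. Choose a complex lift $a^*$ with $\fib{Z_1}{a^*}=\fib{Z_1}{a}$. The elements of $\mathcal{C}_i$ are the varieties $\fib{Z_1}{(a^*,x)}$, where $(a^*,x)\in Y$ and $p(x)=q(d)$. These $x$ form one $\Lambda$-orbit. We will show, for each such $x$ and each $\gamma\in\Lambda_0$, that the varieties attached to $x$ and $\gamma x$ are conjugate under $\mathfrak{G}$. This bounds the number of orbits by $[\Lambda:\Lambda_0]$.

Consider the family $\eta=(\eta_{Z,\nu})$, where $\eta_{Z,\nu}=p_\nu(Z_{(a^*,x)})$, $Z$ projects onto $Y$ and $\nu\geq1$. Identify $\gamma\in\Lambda$ with $(1,\gamma,1)$, and let it act on such families by $(\gamma\eta)_{Z,\nu}=\gamma\cdot\eta_{\gamma^{-1}Z,\nu}$. Then $\gamma\eta$ is the family attached to $\gamma x$, and the action commutes with $\mathfrak{G}$. The coordinate $(\gamma\eta)_{Z,\nu}$ depends only on the coset $\Lambda_{Z,\nu}\gamma$. The subgroups $\Lambda_{Z,\nu}$ have finite index and are permuted by conjugation. Let $\Lambda^*$ be the profinite completion of $\Lambda$ which they define. It acts transitively on the closure of $\Lambda\eta$, and it maps to $\widehat\Gamma^m$. By Lemma \ref{lem:cong} there is a continuous homomorphism $\iota:K_0\to\Lambda^*$ extending $\widetilde\Lambda\to\Lambda$. Its image contains all $j$-th powers.

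Let $\sigma\in\mathfrak{G}$. By (B2), $\sigma\eta_{Z,\nu}$ is a component of the fibre of $p_\nu(Z_{a^*})$ over a point lying above $q(a,d)$. By Lemma \ref{lem:special}(c) it equals $(\gamma\eta)_{Z,\nu}$ for some $\gamma\in\Lambda$. Any finitely many coordinates are determined by a single one, so $\sigma\eta\in\Lambda^*\eta$ by compactness. Since the actions commute,
\begin{equation*}
\Pi=\{\lambda\in\Lambda^*:\lambda\eta\in\mathfrak{G}\eta\}
\end{equation*}
is a closed subgroup. Looking at the coordinates $\eta_{Y,\nu}=p_\nu(a^*,x)$, we see that $\Pi$ maps onto $r_x(\mathfrak{G})$.

Given $u\in K$, choose $\lambda\in\Pi$ with the same image as $u$ in $\widehat\Gamma^m$. Write $\lambda^j=\iota(u')$ with $u'\in K_0$. Then $u'$ and $u^j$ have the same image in $N(\Af)$, so they differ by a central element of order dividing $e$. Hence $\iota(u^{je})=\lambda^{je}\in\Pi$. It follows that $\Pi$ contains $\iota(K^{(je)})$, and so it contains $\Lambda_0$.
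\end{proof}

\begin{prop}
\label{prop:extend}
Let $(A,L)$ and $(A',L')$ be bases of countable covers $(D_k,k)$ and $(D'_{k'},k')$. Let $(f,\sigma)$ be a partial isomorphism with domain $A$, such that $f(A)=A'$ and $\sigma(L)=L'$. Then $f$ and $\sigma|_L$ extend to an isomorphism of the covers.
\end{prop}

\begin{proof}
Suppose that $(f,\sigma)$ has been extended to $A$ together with a tuple $b$, without changing $\sigma|_L$. Let $c\in D_k$, put $d=(b,c)$, and use the notation above.

Write $(a',Z')\geq(a,Z)$ if the entries of $a$ are among those of $a'$ and a coordinate projection maps each fibre of $Z'$ over $\spcl(a',d)$ onto the corresponding fibre of $Z$. Any finitely many indices have an upper bound, given by a fibre product. Let $\mathcal{C}\subseteq\prod_i\mathcal{C}_i$ be the set of families compatible with all these projections. It contains $\xi=(\fib{Z}{(a,d)})_{(a,Z)}$. Orbits of $\Aut(k/L(q(d)))$ on $\mathcal{C}$ are closed, so finitely many distinct orbits remain distinct in some $\mathcal{C}_i$. By Lemma \ref{lem:orbits} there are only finitely many orbits, and therefore they are open. Choose $i_1=(a_1,Z_1)$ such that every element of $\mathcal{C}$ which agrees with $\xi$ at $i_1$ is in the orbit of $\xi$.

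By Lemma \ref{lem:lift} there is $d'=(f(b),c')$ with $\fib{Z_1}{(f(a_1),d')}=\sigma\fib{Z_1}{(a_1,d)}$. By \eqref{eq:product} and \eqref{eq:generic}, we have $\spcl(f(a),d')=\spcl(a,d)$ for every $a$ from $A$ extending $a_0$. So the varieties $\sigma^{-1}\fib{Z}{(f(a),d')}$ form an element of $\mathcal{C}$. It agrees with $\xi$ at $i_1$, and hence equals $\tau\xi$ for some $\tau\in\Aut(k/L(q(d)))$. Thus $(f\cup\{c\mapsto c'\},\sigma\tau)$ is a partial isomorphism.

The same argument applies to the inverse. Going back and forth, we get a chain of maps $f_n$ whose union is a bijection $D_k\to D'_{k'}$. The extensions $\sigma'$ of $\sigma|_L$ for which $(f_n,\sigma')$ is a partial isomorphism form a decreasing chain of non-empty closed subsets of a profinite set. Any $\sigma'$ in their intersection gives the required isomorphism.
\end{proof}

\subsection{Independent Systems}

Let $k_0$ be a countable algebraically closed field containing $F_0$, and let $t_1,\dots,t_n$ be algebraically independent over it, with $n\geq1$. Put
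\begin{equation}
\label{eq:system}
k=\overline{k_0(t_1,\dots,t_n)},\qquad k_i=\overline{k_0(t_j:j\neq i)},\qquad L=k_1\cdots k_n(t_1,\dots,t_n).
\end{equation}
Our goal is to show that $(\bigcup_{i=1}^nD_{k_i},L)$ is a base of any cover over $k$.

\begin{lem}
\label{lem:specialise}
Let $k_0\subseteq K$ be algebraically closed fields, let $t$ be transcendental over $K$, and let $R\subseteq\overline{K(t)}$ be a finitely generated $K$-algebra. There is a $K$-homomorphism $R\to K$ which maps $R\cap\overline{K'(t)}$ into $K'$, for every algebraically closed $K'$ with $k_0\subseteq K'\subseteq K$.
\end{lem}

\begin{proof}
The elements of $R$ are integral over $K[t,1/h]$ for some non-zero $h\in K[t]$. Choose $t^0\in k_0$ with $h(t^0)\neq0$, and extend $t\mapsto t^0$ to a $K$-place of $\overline{K(t)}$. It is finite on $R$, and its residue field on $\overline{K'(t)}$ is algebraic over $K'$.
\end{proof}

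We apply this to points of $K$-varieties through their affine coordinates. By adjoining inverses to $R$, we can keep the specialised point in a given open subvariety.

\begin{lem}
\label{lem:amalgam}
Let $k,k_i,L$ be as in \eqref{eq:system}.
\begin{enumerate}[(a)]
\item For $2\leq r\leq n$, the fields $k_r$ and $k_1\cdots k_{r-1}$ are linearly disjoint over the compositum of the $k_i\cap k_r$ with $i<r$.
\item Let $\sigma$ be an isomorphism over $F_0$ between the fields of two covers, the first of which contains $k$. Let $f$ be defined on $\bigcup_iD_{k_i}$. If $(f|_{D_{k_i}},\sigma)$ is a partial isomorphism for each $i$, then so is $(f,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a relation $\sum\alpha_ju_j=0$, with $\alpha_j\in k_r$ and with the $u_j$, not all zero, in the ring generated by $k_1,\dots,k_{r-1}$. Specialise $t_r$ over $k_r$, keeping one $u_j$ non-zero. This gives a non-trivial relation between the $\alpha_j$ over the stated compositum.

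(b) We show by induction on $r$ that the invariants of tuples from $D_{k_1}\cup\dots\cup D_{k_r}$ are preserved. The case $r=1$ is given. Write such a tuple as $(a,u)$, with $a$ from $D_{k_r}$ and $u$ from the earlier sets. Let $Z$ project onto $\spcl(a,u)$.

By Lemma \ref{lem:special}(d), the variety $\fib{Z}{(a,u)}\cap p(Z)^\circ$ has a $k$-point. It lies on $\fib{Z}{a}\cap p(Z)^\circ$, which is defined over $k_r$. Specialising $t_r$ over $k_r$, we obtain $(a,u',b')\in Z$ such that $v'=q(a,u',b')\in p(Z)^\circ$ and each entry of $u'$ lies in $D_{k_i}\cap D_{k_r}$ for some $i<r$. The invariants of $(a,u')$ are preserved by hypothesis, and those of $(u,u')$ by induction.

Let $v=q(a,u,b)$, with $(a,u,b)\in Z$, be any point of $\fib{Z}{(a,u)}$. The set
\begin{equation*}
R=\{(y,y',x,w,w'):(x,y,w)\in Z,\ (x,y',w')\in Z\}
\end{equation*}
is special, and $\sigma\fib{R}{(u,u')}=\fib{R}{(fu,fu')}$. So in the second cover there are tuples $(x,fu,w)$ and $(x,fu',w')$ in $Z$, lying over $\sigma v$ and $\sigma v'$. As $\fib{Z}{(a,u')}$ is preserved, there is also a tuple $(fa,fu',w'')\in Z$ over $\sigma v'$. By SF,
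\begin{equation*}
(fa,fu',w'')=\gamma\cdot(x,fu',w')
\end{equation*}
for some tuple $\gamma$ from $\Gamma$. Since $\sigma v'\in p(Z)^\circ$, we have $\gamma\in\Gamma_Z$. Since $\Gamma$ acts freely, $\gamma=(\gamma_1,1,\gamma_3)$. Therefore $\gamma\cdot(x,fu,w)=(fa,fu,\gamma_3w)$ lies in $Z$, and $\sigma v\in\fib{Z}{(fa,fu)}$. We have shown that $\sigma\fib{Z}{(a,u)}\subseteq\fib{Z}{(fa,fu)}$. Both are irreducible of the same dimension, so they are equal.
\end{proof}

\subsection{Open Images Over Independent Systems}

We quote two theorems.

\begin{thm}[{Andr\'e \cite{andre}; see Gao \cite[\S3 and \S8]{gao}}]
\label{thm:andre}
Let $C\subseteq M^m_\CC$ be a smooth irreducible locally closed subvariety. Let $x\in X^m$ lie over a point of $C$, and suppose that $C\subseteq p(\spcl(x))$. Let $\widetilde C$ be the connected component of $p^{-1}(C)$ through $x$, and let $N$ be the identity component of the Zariski closure of its stabiliser in $\Gamma^m$. Then $N$ is a normal subgroup of $\MT(x)$ contained in $\MT(x)^{\der}$, and $\widetilde C\subseteq N(\R)^+U_N(\CC)\,x$.
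\end{thm}

\begin{thm}[{Nori \cite[Theorem 5.4]{nori}}]
\label{thm:nori}
Let $R\subseteq\mathrm{GL}_r$ be a $\Q$-group such that $R(\CC)$ is connected and simply connected. A finitely generated Zariski dense subgroup of $R(\Z)$ has open closure in $R(\Af)$.
\end{thm}

\begin{prop}
\label{prop:open}
Let $k,k_i,L\subseteq\CC$ be as in \eqref{eq:system}, and let $x\in X^m$ with $p(x)\in M^m(k)$. Then $x$ is open over $(a,L)$ for some tuple $a$ from $\bigcup_{i=1}^np^{-1}(M(k_i))$.
\end{prop}

\begin{proof}
Put $z=p(x)$. We use induction on $n$, for all $k_0$ and $x$ at once.

Let $n=1$, so that $k_1=k_0$. Let $C$ be the smooth locus of the Zariski closure of $z$ over $k_0$. Special subvarieties are defined over $k_0$, so Theorem \ref{thm:andre} applies. The group $\Aut(\CC/k_0(z))$ surjects onto the \'etale fundamental group of $C$. So its image under $r_x$ is the closure of the image of $\pi_1(C(\CC),z)$ in $\Gamma^m$, that is, of the stabiliser of $\widetilde C$. This stabiliser is finitely generated, and a subgroup of finite index lifts to a Zariski dense subgroup of an arithmetic subgroup of $\widetilde N$. By Theorem \ref{thm:nori}, the Galois image is large in $N$. This remains true over the finitely generated extension $L(z)$ of $k_0(z)$. Now choose $a\in\widetilde C$ over a $k_0$-point of $C$, and put $Q=\MT(x)$. As $a$ and $x$ are conjugate under $N(\CC)$, the pair $(a,x)$ factors through $Q\times_{Q/N}Q$. Hence $N(x/a)\subseteq N$, as required.

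Let $n\geq2$. Take $t_0\in\CC$ transcendental over $k$, and put $k_i'=\overline{k_i(t_0)}$. Let $\theta\in\Aut(\CC/k_n)$ exchange $t_0$ and $t_n$. It preserves $k_i'$ for $i<n$, and maps $k$ onto $k_n'$. Choose $x'\in X^m$ over $\theta z$. Apply the induction hypothesis to the tuple $(x',x)$, the ground field $\overline{k_0(t_0,t_n)}$ and the elements $t_1,\dots,t_{n-1}$. It gives a tuple $a'$ from $\bigcup_{i<n}p^{-1}(M(k_i'))$ such that $(x',x)$ is open over $(a',L')$, where $L'=k_1'\cdots k'_{n-1}(t_1,\dots,t_{n-1})$. Put
\begin{equation*}
\mathfrak{G}'=\{\sigma\in\Aut(\CC/L'(z,\theta z)):r_{x'}(\sigma)=1\}.
\end{equation*}
Since $1\times N(x/a'x')\subseteq N(x'x/a')$, the group $r_x(\mathfrak{G}')$ is large in $N(x/a'x')$.

For $\sigma\in\mathfrak{G}'$ consider, as in \cite{bhhkk}, the commutator $\tau=\sigma\theta^{-1}\sigma^{-1}\theta$. It fixes $k_i$ for $i<n$, because $\sigma$ fixes $k_i'$ and $\theta$ preserves $k_i'$. It fixes $k_n$, because $\theta$ fixes $k_n$ and $\sigma$ preserves $k_n$. So $\tau$ fixes $L$. Moreover, $\sigma$ fixes every point of $M_\nu^m$ above $\theta z$, and in particular $\theta p_\nu(x)$. Hence $\tau p_\nu(x)=\sigma p_\nu(x)$ for all $\nu$. Thus $\tau$ fixes $z$ and $r_x(\tau)=r_x(\sigma)$. We conclude that $x$ is open over $((a',x'),L)$.

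It remains to remove $t_0$. Let $Z=\spcl(x,a',x')$. The variety $p(Z_x)$ is defined over $k$ and contains $p(x,a',x')$. Specialising $t_0$ over $k$ by Lemma \ref{lem:specialise}, we obtain $(x,a)\in Z$ with $a$ from $\bigcup_ip^{-1}(M(k_i))$. Then $N(x/a)\subseteq N(x/a'x')$, so $x$ is open over $(a,L)$.
\end{proof}

The case $n=1$ is the mixed counterpart of FIC2.

\begin{cor}
\label{cor:base}
In the notation of \eqref{eq:system}, $(\bigcup_iD_{k_i},L)$ is a base of every cover $(D_k,k)$.
\end{cor}

\begin{proof}
For (B1), apply Lemma \ref{lem:amalgam}(b) with $f$ the identity and $\sigma\in\Aut(k/L)$. For (B2), apply it in the same way to $p_\nu:X\to M_\nu(\CC)$ and $\sigma\in\Aut(\CC/L)$.

For (B3), let $x$ be a complex lift of $d$, and let $a^*$ be given by Proposition \ref{prop:open}. Some tuple from $D_k$ lies in $\spcl(a^*,x)$ and over $p(a^*,x)$. By SF it has the form $(a,\gamma d)$, and $a$ is from $\bigcup_iD_{k_i}$. Then $(a^*,\gamma^{-1}x)$ is a complex lift of $(a,d)$, and $\gamma^{-1}x$ is open over $(a^*,L)$.
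\end{proof}

\subsection{Classification of Models With Standard Fibres}

\begin{thm}[First Main Categoricity Result]
\label{thm:main1}
Let $M$ be any connected mixed Shimura variety of neat level. Let $\mathbf{q},\mathbf{q}'\models\Tsf$ have fields of the same transcendence degree. Then every isomorphism between their algebraic parts extends to an isomorphism $\mathbf{q}\cong\mathbf{q}'$.
\end{thm}

\begin{proof}
Identify a transcendence basis $B$ of $F$ with one of $F'$. For finite $s\subseteq B$, let $k_s$ and $k'_s$ be the algebraic closures of $F_0(s)$ in $F$ and $F'$. By induction on $|s|$ we construct isomorphisms $(f_s,\sigma_s)$ between the covers over $k_s$ and $k_s'$, which fix $s$ and extend $(f_t,\sigma_t)$ for all $t\subsetneq s$. For $s=\emptyset$ we take the given one.

Let $s\neq\emptyset$, and let $L$ be generated by $s$ and the $k_t$ with $t\subsetneq s$. The maps $\sigma_t$ and the identity on $s$ extend to an isomorphism from $L$ onto the corresponding subfield of $k_s'$. This is clear for $|s|=1$, and otherwise follows from Lemma \ref{lem:amalgam}(a), applied on both sides. Extend it to $\sigma:k_s\to k_s'$. By Lemma \ref{lem:amalgam}(b), the pair $(\bigcup_{t\subsetneq s}f_t,\sigma)$ is a partial isomorphism. Corollary \ref{cor:base} and Proposition \ref{prop:extend} now give $(f_s,\sigma_s)$.

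The union of these isomorphisms over all $s$ is an isomorphism $\mathbf{q}\to\mathbf{q}'$.
\end{proof}

\section{Categoricity}
\label{sec:categoricity}

\subsection{Finite-Index Conditions}

Let $x\in X^n$ be algebraic. Put $Y=\spcl(x)$ and $Q=\MT(x)$, and let $W_Q$ be the unipotent radical of $Q$. Then $H=Q/W_Q$ is the Mumford--Tate group of $\bar x$. Write $\Gal_K=\Gal(\Qb/K)$. For a large enough number field $K\supseteq E$, the canonical model of the mixed Shimura variety of $Q$ gives a continuous homomorphism
\begin{equation*}
r_x:\Gal_K\to Q(\Af),\qquad\sigma[x,1]=[x,r_x(\sigma)].
\end{equation*}
Canonical models are functorial \cite[Chapter 11]{pinkthesis}. So this agrees on $\Gal_{KF_\infty}$ with the map $r_x$ of \S\ref{subsec:galois}, and its projection to any quotient of $Q$ is the representation attached to the image of $x$. We enlarge $K$ when convenient, which does not affect largeness.

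We use three arithmetic theorems.

\begin{thm}[Ribet \cite{ribet}, Bertrand \cite{bertrand}]
\label{thm:kummer}
Let $J$ be the product of an abelian variety and a torus over a number field $K$, and let $b\in J(K)$ generate a Zariski dense subgroup. Then the Kummer map of $b$ sends $\Gal(\Qb/K(J_{\mathrm{tors}}))$ onto an open subgroup of the ad\`elic Tate module of $J$.
\end{thm}

\begin{thm}[Serre; see \cite{wintenberger}]
\label{thm:serre}
Let $B$ be an abelian variety over a number field $K$. There is $c\geq1$ such that the image of $\Gal_K$ on the ad\`elic Tate module of $B$ contains every $c$-th power in $\widehat\Z^\times$.
\end{thm}

\begin{thm}[Cadoret--Kret \cite{ck}]
\label{thm:ck}
Consider the representation $\Gal_K\to R(\Af)$ attached to an algebraic point of a pure Shimura variety of abelian type whose group $R$ is adjoint. If its image in $R(\Q_\ell)$ is open for one prime $\ell$, then its image is large in $R$.
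\end{thm}

The last statement is the theorem that $\ell$-Galois-generic points are Galois-generic, together with the fact that the geometric monodromy group is large.

\begin{thm}
\label{thm:arithmetic}
For algebraic $x\in X^n$ the following are equivalent:
\begin{enumerate}[(i)]
\item FIC1 holds at $x$;
\item the image of $r_x(\Gal_K)$ in $H^{\ad}(\Af)$ is large in $H^{\ad}$;
\item $r_x(\Gal_{KF_\infty})$ is large in $Q^{\der}$.
\end{enumerate}
In particular, FIC1 holds for $M$ at $x$ if and only if it holds for $S$ at $\bar x$.
\end{thm}

\begin{proof}
The last assertion follows because (ii) depends only on $\bar x$. The image of an open subgroup of $\widetilde{Q^{\der}}(\Af)$ contains an open subgroup of $\widehat\Gamma_Y$, so (iii) implies (i). Let $e$ be as in Lemma \ref{lem:field}, and let $\widetilde H$ be the simply connected cover of $H^{\ad}$. Recall that the commutator map of $H$ factors through a morphism $H^{\ad}\times H^{\ad}\to\widetilde H$.

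\medskip
\noindent\emph{(ii) implies (iii).} Put $\Pi=r_x(\Gal_K)$. By Lemma \ref{lem:field} it is enough to show that $\Pi^{[e]}$ is large in $Q^{\der}$. By (ii) and Lemma \ref{lem:powers}, its image in $H(\Af)$ is large in $H^{\der}$. The main step is to show that it contains an open subgroup of $W_Q(\Af)$.

Let $V=W_Q/[W_Q,W_Q]$, and choose a splitting $Q/[W_Q,W_Q]=V\rtimes H$. Let $\Pi_1$ be the image of $\Pi$ in the ad\`elic points of this group. As an $H$-module, $V$ is the direct sum of its parts of weights $-1$ and $-2$. At a level of the form $V(\widehat\Z)\rtimes K_H$, the mixed Shimura variety of $V\rtimes H$ is therefore the product of an abelian scheme and a torus over the Shimura variety of $H$ \cite[Chapter 3]{pinkthesis}. Let $J=B\times T$ be its fibre over $\bar x$, with $T$ split over $K$, and let $b\in J(K)$ be the image of $x$. The Tate module of $J$ is $V(\widehat\Z)$. The group law is given by Shimura morphisms, so $\Gal_K$ acts on the division points of $b$ through the image of $r_x$ in $(V\rtimes\mathrm{GL}(V))(\Af)$.

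The subgroup generated by $b$ is Zariski dense. Otherwise a non-zero multiple of $b$ lies in a proper connected subgroup, whose rational homology is a proper sub-Hodge structure $V'\subseteq V$, and hence an $H$-submodule. The image of $x$ for the group $(V/V')\rtimes H$ then gives a torsion point, so it factors through a rational conjugate of $H$. This contradicts $Q=\MT(x)$.

Let $H_0$ be the kernel of $H\to\mathrm{GL}(V)$. By Theorem \ref{thm:kummer}, the group $\Pi_0=\Pi_1\cap(V\times H_0)(\Af)$ projects onto an open subgroup of $V(\Af)$. We remove the $H_0$-components by taking commutators with a suitable element $\varphi\in\Pi_1$.

Let $u_0\in\widehat\Z^\times$ have component $3$ at the prime $2$, and component $2$ at all other primes. For every $j\geq1$, the element $u_0^j-1$ generates an open ideal. For some positive power $u$ of $u_0$, there is $\varphi_0\in\Pi_1$ acting by $u$ on the Tate module of $B$ and by $u^2$ on that of $T$. For $B\neq0$ this follows from Theorem \ref{thm:serre} and the Weil pairing. For $B=0$ it holds because the cyclotomic character has open image.

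Write $H^{\ad}=H'\times H''$, where $H'$ is the image of the normal subgroup $H_0$. Then $\widetilde H'$ maps into $H_0$, and $H''$ acts trivially on $H_0$. The map $\widetilde H'(\Af)\to H'(\Af)$ is proper and its cokernel has finite exponent. So, given an open subgroup of $\widetilde H'(\Af)$, the $H'$-component of some positive power $\varphi_0^j$ lifts to it. As the image of $\Pi_1$ in $H(\Af)$ is large in $H^{\der}$, we can take this lift to map to the $H$-component of some $\psi\in\Pi_1$. Put $\varphi=\varphi_0^j\psi^{-1}$. It centralises $H_0(\Af)$, and acts on the two summands of $V(\Af)$ by $u^j$ and $u^{2j}$. For $(v,h)\in\Pi_0$ we get
\begin{equation*}
[\varphi^e,(v,h)^e]=e(\varphi^e-1)v\in V(\Af).
\end{equation*}
These elements fill an open subgroup of $V(\Af)$. So $\Pi^{[e]}\cap W_Q(\Af)$ has open image in $V(\Af)$. As $W_Q$ is nilpotent of class at most $2$, its commutators generate an open subgroup of $[W_Q,W_Q](\Af)$. Hence $\Pi^{[e]}\cap W_Q(\Af)$ is open in $W_Q(\Af)$.

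Finally, fix a Levi decomposition $Q=W_Q\rtimes H$, and let $K_1\subseteq H(\Af)$ be the image of a small compact open subgroup of $\widetilde H(\Af)$. For each $h\in K_1$ we have $wh\in\Pi^{[e]}$ for some $w$ in a fixed compact subset of $W_Q(\Af)$. There are only finitely many cosets $\Pi^{[e]}h=\Pi^{[e]}w^{-1}$. So $\Pi^{[e]}\cap K_1$ is open in $K_1$, and $\Pi^{[e]}$ is large in $Q^{\der}=W_Q\rtimes H^{\der}$.

\medskip
\noindent\emph{(i) implies (ii).} Put $\Lambda=\Gamma^n\cap Q^{\der}(\R)^+$, and let $C$ be the kernel of $\widehat\Lambda\to\overline{\Gamma^Y}$. We claim that $C$ has trivial image in every isotropic $\Q_\ell$-simple factor $R$ of $H^{\ad}_{\Q_\ell}$, for every $\ell$.

Let $g\in\mathcal{G}^n$ and $\gamma\in\Lambda\cap\Delta_{Y^{(1,g)}}$. There is $\delta\in\Gamma_{gY}$ with $\delta gy=g\gamma y$ for all $y\in Y$. The element $s=\gamma^{-1}g^{-1}\delta g\in P^n(\Q)$ fixes $Y$ pointwise, so it centralises $Q$. A power of $\delta$ lies in $gQ^{\der}g^{-1}$. So a power of $s$ lies in the intersection of $Q^{\der}$ with the centre of $Q$, which is finite because the weight has no non-zero fixed vector in $\Lie W_Q$. Hence $s^j=1$, where $j$ is a common multiple of the orders of torsion elements of $P(\Q)$, and $g\gamma^jg^{-1}=\delta^j\in\Gamma^n$. Passing to the limit, the $j$-th power of each element of $C$ lies in $C_0=\bigcap_gg^{-1}\widehat\Gamma^ng$.

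The compact group $C_0$ is normalised by $\mathcal{G}^n$. By strong approximation it is normalised by the image of $\widetilde{P^{\der}}(\Af)^n$. Its image in an isotropic simple factor of $(G^{\ad})^n_{\Q_\ell}$ is therefore trivial, by Tits' simplicity theorem \cite[\S7.2]{pr}. The almost simple factor of $H^{\der}_{\Q_\ell}\subseteq G^n_{\Q_\ell}$ above $R$ is isotropic, so it maps non-trivially to such a factor. Thus the projection of $H_{\Q_\ell}$ to $R$ factors through its image there. It follows that the image of $C$ in $R(\Q_\ell)$ is compact of finite exponent, and so finite. It is normalised by an open subgroup, so it is trivial. This proves the claim.

Let $H^{\mathrm{is}}$ be the direct factor of $H^{\ad}(\Af)$ formed by the isotropic local factors. By the claim, $\widehat\Lambda\to H^{\mathrm{is}}$ factors through the open subgroup $\widehat\Lambda/C$ of $\overline{\Gamma^Y}$. Enlarge $K$ so that $\rho_x(\Gal_{KF_0})\subseteq\widehat\Lambda/C$ and $r_x(\Gal_{KF_\infty})\subseteq\widehat\Lambda$. By (i), the image of $\rho_x(\Gal_{KF_0})$ in $H^{\mathrm{is}}$ contains the image of an open subgroup of $\widetilde H(\Af)$. By Lemmas \ref{lem:powers} and \ref{lem:field}, the same is true for $\Gal_{KF_\infty}$, on which $\rho_x$ is induced by $r_x$. So it is true for $r_x(\Gal_K)$.

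Anisotropic local factors occur only at a finite set $\mathcal{P}$ of primes, and are of type $A$ \cite[Chapter 6]{pr}. Let $H_A$ be the product of the $\Q$-simple factors of $H^{\ad}$ of type $A$. Its Shimura datum is of abelian type \cite[\S2.3]{deligne}. The Galois image in $H_A(\Q_\ell)$ is open for $\ell\notin\mathcal{P}$, and hence for all $\ell$ by Theorem \ref{thm:ck}. So for every $\ell$, the Lie algebra of the $\ell$-adic image surjects onto $\Lie H_A$ and onto the sum of the other factors. These have no simple factor in common. By Goursat's lemma, the image in $H^{\ad}(\Q_\ell)$ is open.

Let $\Phi\subseteq\widetilde H(\Af)$ be the compact group generated by the lifts of commutators in the Galois image. It has open projection to $\widetilde H(\Q_\ell)$ for each $\ell$, and to the ad\`elic points away from $\mathcal{P}$. We add the primes $\ell\in\mathcal{P}$ one at a time, using Goursat's lemma. A common quotient of a compact open subgroup at $\ell$ and one at a set of other primes is an $\ell$-adic Lie group with semisimple Lie algebra. So it has a largest finite normal subgroup. It also has an open subgroup topologically generated by the images of the factors at the other primes, which are finite and normal in that subgroup. It is therefore finite. Thus $\Phi$ is open, which proves (ii).
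\end{proof}

\subsection{Conclusions}

\begin{thm}[Second Main Categoricity Result]
\label{thm:main2}
Let $M$ be a connected mixed Shimura variety of neat level, with pure quotient $S$. The following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is categorical;
\item $\Tinf$ has fewer than $2^{\aleph_0}$ models, up to isomorphism, in some infinite cardinality;
\item FIC1 holds for $M$ at all tuples;
\item FIC1 holds for $M$ at all algebraic tuples;
\item FIC1 holds for $S$ at all algebraic tuples;
\item $S$ is categorical.
\end{enumerate}
If these conditions fail, $\Tinf$ has exactly $2^{\aleph_0}$ models in every infinite cardinality.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (c) implies (d). By Proposition \ref{prop:many}, (a) implies (c), and (b) implies (d).

Models of every infinite cardinality $\kappa$ exist, by Proposition \ref{prop:sf} and the L\"owenheim--Skolem theorem. The fibres of $q$ are countable, so the field of such a model has transcendence degree $\kappa$. By Theorem \ref{thm:main1}, the model is determined by its algebraic part, which is a countable structure. So there are at most $2^{\aleph_0}$ models of cardinality $\kappa$. If (d) fails, there are exactly that many by Proposition \ref{prop:many}.

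Assume (d). Then $(\emptyset,F_0)$ is a base of the algebraic part of any model. Indeed, (B1) and (B2) say that $p(Z)$ is defined over $F_0$ and $p_\nu(Z)$ over $F_\infty$, and (B3) is Theorem \ref{thm:arithmetic}(iii). By Proposition \ref{prop:extend}, any two algebraic parts are isomorphic. This gives (a).

Every point of $S^n(\Qb)$ lifts to $M^n(\Qb)$, so (d) and (e) are equivalent by Theorem \ref{thm:arithmetic}. The equivalence of (e) and (f) is that of (d) and (a) for $S$.
\end{proof}

\section{Additional Remarks}
\label{sec:remarks}

\subsection{Pure Quotients of Hodge Type}

\begin{cor}
\label{cor:hodge}
Suppose that the datum of $S$ is embedded in a Siegel datum. Then $M$ is categorical if and only if the Mumford--Tate conjecture holds for the abelian varieties given by the points of $S(\Qb)$.
\end{cor}

\begin{proof}
An algebraic tuple $\bar x$ gives a product $A=A_1\times\dots\times A_n$ with Mumford--Tate group $H$, and $r_{\bar x}$ is the representation on the Tate module of $A$ \cite[\S2]{uy}. If the conjecture holds for each $A_i$, it holds for $A$ by Commelin's product theorem \cite{commelin}. Theorem \ref{thm:ck} then gives condition (ii) of Theorem \ref{thm:arithmetic}, and Theorem \ref{thm:main2} applies.

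Conversely, condition (ii) for $n=1$ shows that the $\ell$-adic monodromy group of $A$ contains $H^{\der}$. This group always surjects onto $H/H^{\der}$ \cite[\S2]{uy}, so it equals $H$.
\end{proof}

\subsection{Universal Families in Small Genus}

\begin{cor}
\label{cor:examples}
Every connected mixed Shimura variety of neat level whose pure datum embeds in a product of Siegel data of genus at most $3$ is categorical. In particular, for $g\leq3$ and neat level, the following are categorical: the universal abelian variety over $\mathcal{A}_g$, its fibre powers, the $\mathbb{G}_m$-torsor of its standard ample line bundle, and the universal Poincar\'e torsor.
\end{cor}

\begin{proof}
The Mumford--Tate conjecture is known in dimension at most $3$ (see \cite{lombardo}), and hence for products of such abelian varieties \cite{commelin}. So Corollary \ref{cor:hodge} applies. The listed spaces are mixed Shimura varieties over $\mathcal{A}_g$ by \cite[Chapter 10]{pinkthesis} and \cite[\S4]{be}.
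\end{proof}

\end{document}
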